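\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of global well-posedness for the defocusing mass-critical stochastic nonlinear Schr\"odinger equation on $\RR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
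\maketitle

\begin{abstract}
Fan and Xu showed that the defocusing quintic Schr\"odinger equation on $\RR$ with conservative multiplicative noise is globally well-posed in $L^2$, with moment bounds and stability that are uniform for data of bounded mass. We give a short proof of their theorem. It rests on one a priori estimate: every exponential moment of $\int_0^T\|u(t)\|_{L^\infty}^4\dd t$ is bounded in terms of $T$ and the mass. This estimate follows from Dodson's deterministic theorem, Gronwall's inequality and a stopping time argument. It makes $H^1$ solutions global and uniformly continuous in their data for the $L^2$ norm, and the theorem follows by density.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The problem and the main statement}

This article gives a new proof of the theorem of Fan and Xu \cite{FX} on the equation
\begin{equation}\label{eq:main}
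i\partial_t u+\Delta u=|u|^4u+u\circ\dot W,\qquad x\in\RR,\quad t\ge0,
\end{equation}
for initial data of any size in $L^2$. The product with the noise is taken in the Stratonovich sense, and
\[
W(t,x)=\sum_k B_k(t)\phi_k(x),
\]
where the $B_k$ are independent standard Brownian motions with respect to a filtration $(\fF_t)$ satisfying the usual conditions.

\begin{assumption}\label{as:noise}
The functions $\phi_k$ are real-valued, and $\sum_k\|\phi_k\|_{W^{1,\infty}}^2<\infty$.
\end{assumption}

In \cite{FX} one has $\phi_k=\Phi e_k$, where $\{e_k\}$ is an orthonormal basis of $L^2$ and $\Phi$ is a trace-class operator into a weighted Sobolev space of real functions that embeds in $W^{1,\infty}$. Such an operator is Hilbert--Schmidt, so Assumption~\ref{as:noise} covers that setting.

Write $\sS(t)=e^{it\Delta}$, $\nN(u)=|u|^4u$ and $F=\sum_k\phi_k^2\in W^{1,\infty}$. The mild It\^o form of \eqref{eq:main} is
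\begin{equation}\label{eq:duhamel}
\begin{split}
u(t)={}&\sS(t)u_0-i\int_0^t\sS(t-s)\nN(u(s))\dd s\\
&-i\int_0^t\sS(t-s)u(s)\dd W_s-\frac12\int_0^t\sS(t-s)\big(Fu(s)\big)\dd s.
\end{split}
\end{equation}
As in \cite{FX}, on a time interval $\iI$ we use the spaces
\[
\xX_1(\iI)=L^\infty_tL^2_x(\iI),\qquad \xX_2(\iI)=L^5_tL^{10}_x(\iI),\qquad \xX=\xX_1\cap\xX_2.
\]
Let $\tau$ be a bounded stopping time. We call $u$ a \emph{solution on $[0,\tau]$} if $u(\cdot\wedge\tau)$ is adapted and, almost surely, $u$ belongs to $C([0,\tau];L^2)\cap\xX_2(0,\tau)$ and satisfies \eqref{eq:duhamel} for all $t\le\tau$. A \emph{global solution} is a solution on $[0,T]$ for every $T>0$. Initial data are always $\fF_0$-measurable.

\begin{thm}\label{th:main}
Suppose that Assumption~\ref{as:noise} holds and $\|u_0\|_{L^\infty_\omega L^2_x}\le M$. Then \eqref{eq:duhamel} has a unique global solution $u$. It is adapted to the completed filtration generated by $u_0$ and $W$, and almost surely $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for all $t\ge0$.

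For all $T>0$ and $\rho\in[1,\infty)$, each term of \eqref{eq:duhamel} belongs to $L^\rho_\omega\xX(0,T)$, and there is a constant $C=C(M,T,\rho)$ such that
\begin{equation}\label{eq:bound}
\|u\|_{L^\rho_\omega\xX(0,T)}\le C.
\end{equation}
If $v$ is the solution with data $v_0$, where $\|v_0\|_{L^\infty_\omega L^2_x}\le M$, then
\begin{equation}\label{eq:stability}
\|u-v\|_{L^\rho_\omega\xX(0,T)}\le C\,\|u_0-v_0\|_{L^\rho_\omega L^2_x}^{1/5}.
\end{equation}
\end{thm}

\begin{rmk}
This contains \cite[Theorem~1.3]{FX}. In particular, the left side of \eqref{eq:stability} is less than $\delta$ whenever $\|u_0-v_0\|_{L^\infty_\omega L^2_x}\le\kappa:=(\delta/(2C))^5$, which is the stability asserted there. Our statement also gives a modulus of continuity and uniqueness among all solutions, and it requires no spatial decay of the noise.
\end{rmk}

\begin{rmk}
Apart from textbook facts, the only result we use is Dodson's space-time bound for the equation without noise (Theorem~\ref{th:Dodson}), which is also an input in \cite{FX}. It is a special case of Theorem~\ref{th:main}: when $W=0$, scaling makes \eqref{eq:bound} independent of $T$. Any proof must therefore use it or reprove it.
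\end{rmk}

\subsection{Background}

Global well-posedness and scattering in $L^2(\RR)$ for the deterministic defocusing quintic equation are due to Dodson \cite{Dodson}. For multiplicative noise, de Bouard and Debussche treated subcritical powers in $L^2$ \cite{BD99} and in $H^1$ \cite{BD03}. Hornung \cite{Hornung} obtained unique local solutions at the mass-critical power, using the stochastic Strichartz estimates of Brze\'zniak and Millet \cite{BM}.

The large-data problem for \eqref{eq:main} was solved in \cite{FX}. That proof lowers the power of the nonlinearity, multiplies it by a cut-off in the $\xX_2$ norm, and removes the two modifications in turn. Fan and Xu later gave constructions by subcritical approximation without cut-off \cite{FXsub} and by Wong--Zakai approximation \cite{FXwz}. The latter allows noise with no smoothness but with integrability in space. Zhang \cite{Zhang} proved global existence and uniqueness in all dimensions, also for non-conservative noise. His method transforms the equation into a random one with lower order terms, which are controlled by local smoothing estimates and pseudo-differential calculus. Additive noise was treated by Oh and Okamoto \cite{OO}. Recently, Fukuizumi, Killip and Vi\c{s}an \cite{FKV} proved small-data scattering for a mass-critical model in which the noise multiplies the nonlinearity.

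Several ideas below come from earlier work. Comparing with Dodson's solution on random intervals where the stochastic convolution is small is the idea of \cite[Section~4]{FX}, and Lemma~\ref{le:deterministic} is a variant of \cite[Proposition~4.6]{FX}. That paper also uses $H^1$ data and persistence of regularity, for its truncated equation. The cancellation of conservative noise in the $L^2$ distance between two solutions was used for pathwise uniqueness by Brze\'zniak, Hornung and Weis \cite{BHW}. Lemma~\ref{le:stochastic} is an estimate of the type introduced in \cite{BM}; as in \cite[Lemma~2.2]{FKV}, its proof is short because the moment equals the time exponent. Counting stopping times through their Laplace transforms is classical \cite[Section~1.4]{SV}, and \cite{FKV} uses a related iteration for small data. Our contribution is to organise these ideas around the norm $L^4_tL^\infty_x$, so that a single estimate gives existence, moment bounds and stability.

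\subsection{Obstacles and the choice of norm}

Two facts obstruct a fixed point argument in $L^\rho_\omega\xX$. The nonlinearity loses integrability in $\omega$, and at the critical power a short time interval gives no small factor. They are the reason for the two approximations in \cite{FX}.

We use no fixed point argument at $L^2$ regularity. In $H^1(\RR)$ the nonlinearity is locally Lipschitz, so standard theory supplies local solutions. To pass from these to Theorem~\ref{th:main}, we follow the quantity
\[
A_u(t)=\int_0^t\|u(s)\|_{L^\infty}^4\dd s.
\]
It is the fourth power of a Strichartz norm, so Dodson's theorem controls it when there is no noise. Its integrand also controls the Lipschitz constant of $\nN$ in $L^2$. Each comparison of two solutions therefore reduces to the linear Gronwall inequality, with $A_u$ in the exponent.

\subsection{Overview of construction}

The main step is the following a priori estimate.

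\begin{prop}\label{pr:exp}
For all $M,T,\lambda>0$ there is $C=C(M,T,\lambda)$ with the following property. If $u$ is a solution on $[0,\tau]$, with $\tau\le T$ and $\|u_0\|_{L^\infty_\omega L^2_x}\le M$, then
\[
\EE\,e^{\lambda A_u(\tau)}\le C.
\]
\end{prop}

The reason is that $A_u$ can increase by a certain fixed amount only if the noise contributes a definite amount over the same time interval. By mass conservation, this is unlikely on a short interval, whatever happened before. The estimate then rules out blow-up in $H^1$.

\begin{prop}\label{pr:H1}
For every $u_0\in L^\infty_\omega H^1_x$ there is a global solution, adapted to the completed filtration generated by $u_0$ and $W$.
\end{prop}

Global existence in $H^1$ was obtained from the energy in \cite{BD03}; here it follows quickly from Proposition~\ref{pr:exp}. Finally, the $L^2$ distance between two solutions grows by at most the factor $e^{5A_u+5A_v}$, which has moments of all orders. Hence the solution map extends from $H^1$ data to $L^2$ data.

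This route needs no subcritical approximation, no cut-off in a Strichartz norm and no long-time perturbation theory. All stochastic integrals take values in a Hilbert space.

\subsection*{Structure of the article}

Section~\ref{sec:prelim} states the results we quote and proves two bounds on the equation. Propositions~\ref{pr:exp} and~\ref{pr:H1} are proved in Sections~\ref{sec:exp} and~\ref{sec:H1}, and Theorem~\ref{th:main} in Section~\ref{sec:final}.

\subsection*{Notations}

We write $\|\cdot\|_p$ for the norm of $L^p(\RR)$, and $\langle f,g\rangle=\int f\bar g$. We also set
\[
\xX_3(\iI)=L^4_tL^\infty_x(\iI),\qquad \yY=\xX_1\cap\xX_3,
\]
so that $A_u(t)=\|u\|_{\xX_3(0,t)}^4$. An intersection of spaces carries the sum of the norms. We use the conventions $\inf\emptyset=\infty$ and $e^{-\infty}=0$. All constants may depend on the noise, through the sum in Assumption~\ref{as:noise}.

\section{Preliminaries}\label{sec:prelim}

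\subsection{The noise terms and Burkholder inequality}

Let $H$ be $L^2$ or $H^1$, regarded as a real Hilbert space. For a progressively measurable process $\psi$ with paths in $L^2(0,T;H)$, put
\begin{align*}
Z_\psi(t)&=\sum_k\int_0^t\sS(-s)\big(\phi_k\psi(s)\big)\dd B_k(s),\\
G_\psi(t)&=-i\,\sS(t)Z_\psi(t)-\frac12\int_0^t\sS(t-s)\big(F\psi(s)\big)\dd s.
\end{align*}
The second line of \eqref{eq:duhamel} is $G_u(t)$. The group $\sS$ is unitary on $H$, and Assumption~\ref{as:noise} gives $\sum_k\|\phi_kf\|_H^2+\|Ff\|_H^2\le C\|f\|_H^2$. So $Z_\psi$ is a continuous local martingale in $H$, and the Burkholder inequality in Hilbert spaces \cite[Chapter~4]{DZ} gives
\begin{equation}\label{eq:BDG}
\EE\sup_{t\le T}\|Z_\psi(t)\|_H^p\le C_p\,\EE\Big(\int_0^T\|\psi(s)\|_H^2\dd s\Big)^{p/2},\qquad p\ge2.
\end{equation}

\subsection{Strichartz estimates and Dodson's theorem}

The pair $(4,\infty)$ is admissible in dimension one \cite[Section~2.3]{Cazenave}. Thus there is an absolute constant $C_0$ such that
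\begin{equation}\label{eq:Strichartz}
\|\sS(t)f\|_{\yY(\RR)}\le C_0\|f\|_2,\qquad
\Big\|\int_a^t\sS(t-s)f(s)\dd s\Big\|_{\yY(a,b)}\le C_0\int_a^b\|f(s)\|_2\dd s.
\end{equation}

\begin{thm}[Dodson \cite{Dodson}]\label{th:Dodson}
For every $M>0$ there is $D=D(M)<\infty$ such that, for every $f$ with $\|f\|_2\le M$, the problem $i\partial_tv+\Delta v=\nN(v)$, $v(0)=f$, has a global mild solution $v\in C(\RR;L^2)$ with $\|v\|_{\yY(\RR)}\le D$.
\end{thm}

The bound is often stated in $L^6_{t,x}$. The form above then follows from the Strichartz estimate $\|v\|_{\yY}\le C(\|f\|_2+\|v\|_{L^6_{t,x}}^5)$.

\subsection{Two bounds on the equation}

The real derivative of $z\mapsto|z|^4z$ has norm $5|z|^4$. Hence $|\nN(z)-\nN(z')|\le5(|z|^4+|z'|^4)|z-z'|$, and
\begin{equation}\label{eq:N}
\|\nN(f)-\nN(g)\|_2\le5\big(\|f\|_\infty^4+\|g\|_\infty^4\big)\|f-g\|_2,\qquad
\|\nN(f)\|_{H^1}\le5\|f\|_\infty^4\|f\|_{H^1}.
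\end{equation}
Since $\|f\|_{10}^5\le\|f\|_2\|f\|_\infty^4$, we also have
\begin{equation}\label{eq:interpolation}
\|\nN(u)\|_{L^1_tL^2_x}=\|u\|_{\xX_2}^5\le\|u\|_{\xX_1}\|u\|_{\xX_3}^4.
\end{equation}
In particular, $\|u\|_{\xX}\le2\|u\|_{\yY}$.

\begin{lem}\label{le:stochastic}
There is a constant $C$, independent of $T$ and $\psi$, such that
\[
\EE\|G_\psi\|_{\yY(0,T)}^4\le C\,\EE\Big(\|\psi\|_{L^2_tL^2_x(0,T)}^4+\|\psi\|_{L^1_tL^2_x(0,T)}^4\Big).
\]
\end{lem}

\begin{proof}
We may assume that the right side is finite, so that $Z=Z_\psi$ is a martingale. The term containing $F$ is bounded by \eqref{eq:Strichartz}, and the $\xX_1$ norm of $\sS(t)Z(t)$ by \eqref{eq:BDG}. It remains to bound its $\xX_3$ norm.

Choose a sequence $\{\chi_n\}$ that is $L^2$-dense in $\{\chi\in L^2:\|\chi\|_1\le1\}$. Then $\|f\|_\infty=\sup_n|\langle f,\chi_n\rangle|$ for all $f\in L^2$; in particular, $\|\cdot\|_\infty$ is a Borel function on $L^2$. For fixed $t\le T$ we have $\sS(t)Z(t)=\EE[\sS(t)Z(T)\mid\fF_t]$. Jensen's inequality, applied to the pairing with each $\chi_n$, gives
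\[
\|\sS(t)Z(t)\|_\infty^4\le\EE\big[\|\sS(t)Z(T)\|_\infty^4\,\big|\,\fF_t\big].
\]
Take expectations and integrate in $t$. Since $\sS(t)Z(T)$ is a free solution for each $\omega$, \eqref{eq:Strichartz} yields
\[
\EE\int_0^T\|\sS(t)Z(t)\|_\infty^4\dd t\le\EE\int_0^T\|\sS(t)Z(T)\|_\infty^4\dd t\le C_0^4\,\EE\|Z(T)\|_2^4.
\]
We conclude by \eqref{eq:BDG}.
\end{proof}

\begin{lem}\label{le:pathwise}
Let $u$ and $v$ be solutions on $[0,\tau]$ with data in $L^\infty_\omega L^2_x$. Then, almost surely, $\|u(t)\|_2=\|u_0\|_2$ for all $t\le\tau$, $A_u(\tau)<\infty$, and
\begin{equation}\label{eq:pathwise}
\|u-v\|_{\xX_1(0,\tau)}\le e^{5A_u(\tau)+5A_v(\tau)}\|u_0-v_0\|_2.
\end{equation}
\end{lem}

\begin{proof}
Let $w=u-v$. By \eqref{eq:duhamel}, $\sS(-t)w(t)$ is an It\^o process in $L^2$ on $[0,\tau]$. Its drift is integrable because $u,v\in\xX_2$. It\^o's formula for the squared norm \cite[Chapter~4]{DZ} and the unitarity of $\sS$ give
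\begin{align*}
\mathrm{d}\|w\|_2^2={}&2\operatorname{Im}\langle\nN(u)-\nN(v),w\rangle\dd t+2\sum_k\operatorname{Im}\langle\phi_kw,w\rangle\dd B_k\\
&+\Big(\sum_k\|\phi_kw\|_2^2-\langle Fw,w\rangle\Big)\dd t.
\end{align*}
The last two terms vanish, since the $\phi_k$ are real and $F=\sum_k\phi_k^2$. Therefore
\begin{equation}\label{eq:identity}
\|w(t)\|_2^2=\|w(0)\|_2^2+2\int_0^t\operatorname{Im}\langle\nN(u)-\nN(v),w\rangle\dd s.
\end{equation}
Taking $v=0$ gives mass conservation. Lemma~\ref{le:stochastic} with $\psi=\one_{[0,\tau]}u$ then shows that the second line of \eqref{eq:duhamel} is almost surely in $\yY(0,\tau)$. So is the first line, by \eqref{eq:Strichartz}. Thus $A_u(\tau)<\infty$, and likewise $A_v(\tau)<\infty$. Finally, \eqref{eq:pathwise} follows from \eqref{eq:identity}, \eqref{eq:N} and Gronwall's inequality.
\end{proof}

\section{Exponential moments -- proof of Proposition~\ref{pr:exp}}\label{sec:exp}

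Fix $M$, let $D$ be given by Theorem~\ref{th:Dodson}, and set
\[
K=(D+1)^4,\qquad \eta=e^{-10C_0K}.
\]

\subsection{A deterministic lemma}

\begin{lem}\label{le:deterministic}
Let $u,g\in C([a,b];L^2)\cap\xX_3(a,b)$ satisfy
\[
u(t)=\sS(t-a)u(a)-i\int_a^t\sS(t-s)\nN(u(s))\dd s+g(t),\qquad t\in[a,b].
\]
If $\|u(a)\|_2\le M$ and $\|u\|_{\xX_3(a,b)}^4=K$, then $\|g\|_{\yY(a,b)}\ge\eta$.
\end{lem}

\begin{proof}
Let $v$ be the solution from Theorem~\ref{th:Dodson}, translated in time so that $v(a)=u(a)$. By \eqref{eq:Strichartz} and \eqref{eq:N}, the bounded function $y(t)=\|u-v\|_{\yY(a,t)}$ satisfies
\[
y(t)\le\|g\|_{\yY(a,b)}+5C_0\int_a^t\big(\|u(s)\|_\infty^4+\|v(s)\|_\infty^4\big)y(s)\dd s.
\]
The factor in parentheses has integral at most $2K$, so Gronwall's inequality gives $y(b)\le\eta^{-1}\|g\|_{\yY(a,b)}$. On the other hand, $y(b)\ge\|u\|_{\xX_3(a,b)}-\|v\|_{\xX_3(a,b)}\ge1$.
\end{proof}

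\subsection{Proof of Proposition~\ref{pr:exp}}

By Lemma~\ref{le:pathwise}, $\|u(t)\|_2\le M$ on $[0,\tau]$, and the adapted process $A_u(t\wedge\tau)$ is finite and continuous. Define the stopping times
\[
\sigma_j=\inf\{t\ge0:A_u(t\wedge\tau)\ge jK\},\qquad j\ge0.
\]
Then $\sigma_0=0$, and each $\sigma_j$ is either at most $\tau$ or infinite. Let $h\in(0,1]$ and $\mu>0$ be parameters, and put
\[
\psi_j(t)=\one_{\{\sigma_j<t\le(\sigma_j+h)\wedge\tau\}}\,u(t).
\]

Consider the event $\{\sigma_{j+1}\le\sigma_j+h<\infty\}$. On it, $Z_{\psi_j}(t)=Z_u(t)-Z_u(\sigma_j)$ for $t\in[\sigma_j,\sigma_{j+1}]$. So \eqref{eq:duhamel} shows that the path of $u$ satisfies the hypotheses of Lemma~\ref{le:deterministic} on this interval with $g=G_{\psi_j}$, and hence $\|G_{\psi_j}\|_{\yY(0,T)}\ge\eta$. Off this event, $e^{-\mu\sigma_{j+1}}\le e^{-\mu h}e^{-\mu\sigma_j}$. In both cases,
\begin{equation}\label{eq:step}
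e^{-\mu\sigma_{j+1}}\le e^{-\mu\sigma_j}\Big(e^{-\mu h}+\eta^{-4}\|G_{\psi_j}\|_{\yY(0,T)}^4\Big).
\end{equation}

The bounded variable $\xi=e^{-\mu\sigma_j/4}$ is $\fF_{\sigma_j}$-measurable, and $\psi_j$ vanishes up to time $\sigma_j$. Thus $\xi\psi_j$ is progressively measurable and $\xi G_{\psi_j}=G_{\xi\psi_j}$. Moreover, $\|\psi_j(t)\|_2\le M$, and $\psi_j$ is supported in a time interval of length at most $h$. Lemma~\ref{le:stochastic} gives
\[
\EE\Big(e^{-\mu\sigma_j}\|G_{\psi_j}\|_{\yY(0,T)}^4\Big)=\EE\|G_{\xi\psi_j}\|_{\yY(0,T)}^4\le CM^4h^2\,\EE\,e^{-\mu\sigma_j}.
\]
Taking expectations in \eqref{eq:step} and iterating, we obtain
\[
\EE\,e^{-\mu\sigma_j}\le q^j,\qquad q=e^{-\mu h}+C\eta^{-4}M^4h^2.
\]
Choose $h$ small and then $\mu$ large, depending only on $M$ and $\lambda$, so that $q\le\frac12e^{-\lambda K}$. By Markov's inequality, $\PP(A_u(\tau)\ge jK)=\PP(\sigma_j\le T)\le e^{\mu T}q^j$. Therefore
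\[
\EE\,e^{\lambda A_u(\tau)}\le\sum_{j\ge0}e^{\lambda(j+1)K}\,\PP\big(A_u(\tau)\ge jK\big)\le2e^{\lambda K+\mu T},
\]
which proves the proposition. \qed

\section{Regular initial data -- proof of Proposition~\ref{pr:H1}}\label{sec:H1}

For an integer $n>\|u_0\|_{L^\infty_\omega H^1_x}$, let $\pi_n$ be the radial retraction of $H^1$ onto its closed ball of radius $n$. Since $H^1(\RR)$ is an algebra, $\nN\circ\pi_n$ is globally Lipschitz on $H^1$. With this map in place of $\nN$, \eqref{eq:duhamel} is an equation in $H^1$ with Lipschitz coefficients. Picard iteration \cite[Section~7.1]{DZ} gives it a global solution $u_n$ with continuous paths in $H^1$, and such a solution is unique up to any stopping time. The iterates are built from $u_0$ and integrals against $W$, so $u_n$ is adapted to the completed filtration that these generate.

Let $\tau_n=\inf\{t:\|u_n(t)\|_{H^1}\ge n\}$. On $[0,\tau_n]$ the process $u_n$ also solves the equation of index $n+1$, so it agrees there with $u_{n+1}$. Hence the $\tau_n$ increase, and the $u_n$ define a single process $u$ which is a solution of \eqref{eq:duhamel} on $[0,\tau_n\wedge T]$ for all $n$ and $T$. It remains to show that $\PP(\tau_n\le T)\to0$ for every $T$.

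Fix $T,R>0$, and set
\[
\theta=\tau_n\wedge T\wedge\inf\{t:A_{u_n}(t)\ge R\},\qquad\psi=\one_{[0,\theta]}u.
\]
For $t\le\theta$, \eqref{eq:duhamel} and \eqref{eq:N} give
\[
\|u(t)\|_{H^1}\le\|u_0\|_{H^1}+\|G_\psi(t)\|_{H^1}+5\int_0^t\|u(s)\|_\infty^4\|u(s)\|_{H^1}\dd s.
\]
Since $A_u(\theta)\le R$, Gronwall's inequality yields, for all $t\le T$,
\[
\sup_{s\le t\wedge\theta}\|u(s)\|_{H^1}\le e^{5R}\Big(\|u_0\|_{H^1}+\sup_{s\le t}\|G_\psi(s)\|_{H^1}\Big).
\]
Let $m(t)\le n^2$ be the second moment of the left side. Using \eqref{eq:BDG} for the It\^o part of $G_\psi$ and Cauchy--Schwarz for the other part, we find
\[
m(t)\le C_{R,T}\Big(\EE\|u_0\|_{H^1}^2+\int_0^tm(s)\dd s\Big).
\]
So $m(T)\le C'_{R,T}\,\EE\|u_0\|_{H^1}^2$, with a constant independent of $n$.

If $\tau_n\le T$ and $A_u(\tau_n)<R$, then $\theta=\tau_n$ and $\|u(\theta)\|_{H^1}=n$. By Proposition~\ref{pr:exp} with $\lambda=1$ and any $M>\|u_0\|_{L^\infty_\omega L^2_x}$,
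\[
\PP(\tau_n\le T)\le\PP\big(A_u(\tau_n\wedge T)\ge R\big)+\frac{m(T)}{n^2}
\le C_{M,T}\,e^{-R}+\frac{C'_{R,T}}{n^2}\,\EE\|u_0\|_{H^1}^2.
\]
Let $n\to\infty$ and then $R\to\infty$. \qed

\section{Passing to $L^2$ data -- proof of Theorem~\ref{th:main}}\label{sec:final}

All space-time norms in this section are taken over $[0,T]$.

\medskip\noindent\emph{Bounds and uniqueness.}
Let $u$ and $v$ be any global solutions whose data have $L^\infty_\omega L^2_x$ norm at most $M$. Mass conservation is part of Lemma~\ref{le:pathwise}. Together with \eqref{eq:interpolation}, it gives $\|u\|_{\xX}\le M+(MA_u(T))^{1/5}$, so \eqref{eq:bound} follows from Proposition~\ref{pr:exp}. By \eqref{eq:Strichartz}, the free, nonlinear and correction terms of \eqref{eq:duhamel} have $\yY$ norms at most $C_0M$, $C_0MA_u(T)$ and $C_0MT\|F\|_\infty$, respectively. They therefore lie in $L^\rho_\omega\xX$. Since $u$ does too, so does the It\^o term.

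Put $A=A_u(T)+A_v(T)$ and $d=\|u_0-v_0\|_2\le2M$. By \eqref{eq:pathwise}, \eqref{eq:interpolation} and the inequality $\|u-v\|_{\xX_3}^4\le8A$, almost surely
\[
\|u-v\|_{\xX}\le e^{5A}d+\big(8Ae^{5A}d\big)^{1/5}\le C_M\,e^{5A}d^{1/5}.
\]
H\"older's inequality in $\omega$ gives
\[
\|u-v\|_{L^\rho_\omega\xX}\le C_M\,\big\|e^{5A_u(T)}\big\|_{L^{5\rho/2}_\omega}\big\|e^{5A_v(T)}\big\|_{L^{5\rho/2}_\omega}\|d\|_{L^\rho_\omega}^{1/5}.
\]
Proposition~\ref{pr:exp} now yields \eqref{eq:stability}. The case $u_0=v_0$ is uniqueness.

\medskip\noindent\emph{Existence.}
Let $u_0^{(n)}$ be the projection of $u_0$ onto frequencies in $[-n,n]$. Then $u_0^{(n)}\in L^\infty_\omega H^1_x$ and $\|u_0^{(n)}\|_2\le M$. By dominated convergence, $u_0^{(n)}\to u_0$ in $L^\rho_\omega L^2_x$ for every $\rho<\infty$. Let $u^{(n)}$ be the global solutions given by Proposition~\ref{pr:H1}. By \eqref{eq:stability}, they form a Cauchy sequence in $L^\rho_\omega\xX(0,T)$ for all $\rho$ and $T$. A subsequence converges almost surely in every $\xX(0,T)$. The limit $u$ therefore has continuous paths in $L^2$ and is adapted to the completed filtration generated by $u_0$ and $W$.

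We pass to the limit in \eqref{eq:duhamel} in the space $L^4_\omega\xX_1$. The free term clearly converges, and $G_{u^{(n)}}\to G_u$ by Lemma~\ref{le:stochastic}. For the nonlinear term, H\"older's inequality gives
\[
\|\nN(u^{(n)})-\nN(u)\|_{L^1_tL^2_x}\le5\big(\|u^{(n)}\|_{\xX_2}^4+\|u\|_{\xX_2}^4\big)\|u^{(n)}-u\|_{\xX_2}.
\]
The right side tends to zero in $L^4_\omega$, because $u^{(n)}\to u$ in $L^{20}_\omega\xX_2$. Thus $u$ is a global solution with data $u_0$, and the first part of the proof applies to it. \qed

\end{document}
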